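\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Dfn}[1]{\emph{#1}}
\newcommand{\Mat}[1]{\mathbf{#1}}
\newcommand{\Set}[1]{\mathcal{#1}}
\newcommand{\cl}{\square}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\title[Chains in Fillings of Polyominoes]{Chains in Fillings of Reordered Moon
Polyominoes and of Convex Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We determine how far Martin Rubey's theorem on fillings of moon polyominoes
  extends. An arbitrary reordering of the columns never decreases the number of
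  $0$-$1$-fillings with given row sums and without a north-east chain of given
  length, and it preserves all these numbers exactly when the result avoids two
  shapes with five columns. For convex polyominoes the corresponding
  obstruction is a single shape with three columns, and we deduce the skew
  shape conjecture of Jel\'inek and Karpilovskij. We also give a bijection on
  all $0$-$1$-fillings that controls increasing and decreasing chains at once.
\end{abstract}
\maketitle

\section{Introduction}
Martin Rubey~\cite[Theorem~5.1]{Rubey} proved, confirming a conjecture of Jakob
Jonsson~\cite{Jonsson}, that the number of $0$-$1$-fillings of a moon polyomino
with given row sums and given length of the longest north-east chain does not
change when the columns are reordered, provided that the result is again a moon
polyomino. This article strengthens the theorem in three directions. In each
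case we obtain a condition that is both necessary and sufficient.

First, we allow every reordering of the columns. Svetlana Poznanovi\'c and
Catherine Yan~\cite{PY} found a bijective proof of Rubey's theorem which also
covers \emph{almost-moon} polyominoes, where a single column may have taller
columns on both sides. Theorem~\ref{thm:columns} treats all orders. The moon
polyomino always has the fewest fillings without a long chain, and the numbers
agree precisely when the reordered polyomino contains no \emph{notch} (see
Figure~\ref{fig:shapes}).

Second, we keep track of decreasing chains as well. For fillings with at most
one non-zero entry in each column, Ting Guo and Svetlana
Poznanovi\'c~\cite{GP} showed that the joint distribution of the longest
north-east and south-east chains in a stack polyomino is invariant under
reordering the rows. Jonathan Bloom and Dan Saracino~\cite{BlS} proved their
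conjecture that the same holds for moon polyominoes. For unrestricted
$0$-$1$-fillings this is false, by an example of Anna de Mier~\cite{deMier}.
Theorem~\ref{thm:joint} shows that the restriction can nevertheless be removed
if a decreasing chain is allowed to have several entries in one row. The proof
is bijective, and it applies to exactly those convex polyominoes that contain no
\emph{dent}. As a consequence we decide, for each of the sixteen pairs of kinds
of chains considered in~\cite{Rubey}, whether its distribution is invariant.

Third, we consider north-east chains in arbitrary convex polyominoes.
Theorem~\ref{thm:convex} shows that only one of the two dents is then an
obstruction, and that it always increases the number of fillings. A special case
is the skew shape conjecture of V\'it Jel\'inek and Mark
Karpilovskij~\cite{JK}, which to our knowledge had been proved for all skew
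shapes only for chains of length at most two.

The proofs use, in turn, an exchange of two adjacent columns, \emph{jeu de
taquin} for increasing tableaux, and Gr\"obner bases of determinantal ideals.
Each of these tools has been applied to fillings before, and we indicate the
sources as we go along.

\section{Definitions}

\subsection{Polyominoes}
\begin{dfn}
  A \Dfn{polyomino} is a finite set of cells $(x,y)\in\mathbb Z^2$. The cell
  $(x,y)$ lies in column $x$ and row $y$, where $x$ grows to the right and $y$
  grows upwards. We often identify a column with the set of $y$-coordinates of
  its cells, and a row with the set of $x$-coordinates of its cells.

  A polyomino is \Dfn{convex} if all its rows and columns are intervals. A
  \Dfn{moon polyomino} is a convex polyomino in which any two columns are
  comparable under inclusion. Its \Dfn{content} is the multiset of its column
  heights. A \Dfn{Ferrers diagram} is a moon polyomino that is justified at the
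  left and at the bottom.
\end{dfn}

\Dfn{Reordering} the columns or the rows means applying a permutation to the
$x$- or $y$-coordinates. We identify each row and each column with its image, so
that prescribed row and column sums move along with them. By sorting rows and
columns, every moon polyomino can be reordered into the Ferrers diagram with the
same content.

\begin{figure}[h]
  \[
  \setlength{\arraycolsep}{0.5pt}\renewcommand{\arraystretch}{0.7}
  \begin{array}{ccccc}
    \cl&   &   &\cl&\cl\\
    \cl&\cl&\cl&\cl&\cl\\
    \cl&\cl&\cl&\cl&\cl\\
    \cl&\cl&\cl&\cl&\cl
  \end{array}
  \qquad
  \begin{array}{ccccc}
    \cl&\cl&\cl&\cl&\cl\\
    \cl&\cl&\cl&\cl&\cl\\
    \cl&\cl&\cl&\cl&\cl\\
    \cl&\cl&   &   &\cl
  \end{array}
  \qquad\qquad
  \begin{array}{ccc}
       &\cl&\cl\\
    \cl&\cl&\cl\\
    \cl&\cl&
  \end{array}
  \qquad
  \begin{array}{ccc}
    \cl&\cl&   \\
    \cl&\cl&\cl\\
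       &\cl&\cl
  \end{array}
  \]
  \caption{the upper notch, the lower notch, the rising dent and the falling dent}
  \label{fig:shapes}
\end{figure}

\begin{dfn}
  A polyomino $D$ \Dfn{contains} a shape $E$ if there are rows and columns, not
  necessarily adjacent, such that the restriction of $D$ to them is exactly $E$.
  The two \Dfn{notches} and the two \Dfn{dents} are the shapes in
  Figure~\ref{fig:shapes}. A notch has three \Dfn{long} and two \Dfn{short}
  columns. We call the short columns first and second, from left to right.
\end{dfn}
A moon polyomino contains none of these four shapes.

\subsection{Fillings and Chains}
\begin{dfn}
  An \Dfn{arbitrary filling} assigns a non-negative integer to every cell, and a
  \Dfn{$0$-$1$-filling} uses only $0$ and $1$. A set of non-zero entries in a
  filling of $D$ is a \Dfn{chain} if $D$ contains every cell that lies in the
  column of one of the entries and in the row of another. Its \Dfn{length} is
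  the number of its entries.

  In an \Dfn{ne-chain} each entry is strictly above and strictly to the right of
  the previous one. In an \Dfn{se-chain} it is strictly below and strictly to
  the right. For $0$-$1$-fillings a capital letter replaces `strictly' by
  `weakly' in the corresponding direction. Thus Ne- and Se-chains may have
  several entries in a row, nE- and sE-chains may have several entries in a
  column, and NE- and SE-chains may have both. A \Dfn{$k$-chain} is an ne-chain
  of length $k$.
\end{dfn}
\begin{rmk}
  This is the notion of chain used in~\cite{PY,JK}. In a convex polyomino it
  asks that the rectangle spanned by the entries lie in the polyomino, which is
  the definition in~\cite{Rubey}.
\end{rmk}

Let $f_k(D,\Mat r)$ be the number of $0$-$1$-fillings of $D$ with row sums
$\Mat r$ and no $k$-chain. Let $a_k(D,\Mat r,\Mat c)$ be the number of arbitrary
fillings with row sums $\Mat r$, column sums $\Mat c$ and no $k$-chain. Chains
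depend only on the positions of the non-zero entries, so
\begin{equation}\label{eq:support}
  \sum_{\Mat c}a_k(D,\Mat r,\Mat c)
  =\sum_{\Mat m}f_k(D,\Mat m)\prod_y \operatorname{comp}(\Mat r_y,\Mat m_y),
\end{equation}
where $\operatorname{comp}(r,m)$ is the number of compositions of $r$ into $m$
positive parts. This system is unitriangular. Hence the numbers on the left
determine the numbers $f_k(D,\Mat m)$, and conversely.

\subsection{Partitions and Tableaux}
We draw partitions in French notation. An \Dfn{increasing tableau} of skew shape
$\theta=\nu/\kappa$ has integer entries that increase strictly along rows and up
columns. It is \Dfn{straight} if $\kappa=\emptyset$. We write $\Inc(\theta,X)$
for the set of such tableaux with entries in an interval $X$. The \Dfn{reading
word} of a tableau lists its rows from top to bottom, each from left to right.
The \Dfn{superstandard} tableau $W_\lambda$ has $1,\dots,\lambda_1$ in its bottom
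row, the next $\lambda_2$ integers in its second row, and so on.

The skew shape $\lambda*\mu$ consists of $\lambda$ placed above and to the left
of $\mu$. A tableau of this shape is a pair $P_1*P_2$ of straight tableaux, and
its reading word is that of $P_1$ followed by that of $P_2$.

\section{Exchanging Adjacent Columns}\label{sec:exchange}
The idea of exchanging two adjacent columns while leaving the rest of the
filling untouched is due to Poznanovi\'c and Yan~\cite{PY}, and the proof of
Lemma~\ref{lem:link} is a splicing argument like theirs. We will see that in
general the exchange gives an injection, and we locate the reason for its
failure to be a bijection.

Throughout this section $D_1$ and $D_2$ are polyominoes whose columns are
pairwise comparable intervals. They differ by exchanging two columns
$S\subsetneq L$ in positions $p$ and $p+1$. In $D_1$ the column $S$ is on the
left, and in $D_2$ it is on the right.

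\begin{prop}\label{prop:exchange}
  The following hold for all $k$ and $\Mat r$.
  \begin{enumerate}
  \item If $S$ is not the second short column of any notch in $D_1$, then
    $f_k(D_1,\Mat r)\le f_k(D_2,\Mat r)$.
  \item If $D_2$ contains no notch, then $f_k(D_2,\Mat r)\le f_k(D_1,\Mat r)$.
  \item If the hypothesis of {\rm(1)} holds and $D_2$ contains a notch in which
    $L$ is long and $S$ is short, then $f_3(D_1,\Mat r')<f_3(D_2,\Mat r')$ for
    some $\Mat r'$ with sum five.
  \end{enumerate}
\end{prop}

Fix $k$ and a $0$-$1$-filling $\phi$, without $k$-chain, of the columns other
than $S$ and $L$. Let $N_S$ be the set of $y\in S$ such that a one in row $y$ of
column $S$ forms a $k$-chain with $k-1$ ones of $\phi$. Define $N_L\subseteq L$
in the same way, and note that $N_S\subseteq N_L$. For $y<y'$ in
$S\setminus N_S$, write $y\to y'$ if ones in the cells $(p,y)$ and $(p+1,y')$
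form a $k$-chain with $k-2$ ones of $\phi$. None of these notions depends on
whether we work in $D_1$ or in $D_2$.

\begin{lem}\label{lem:link}
  If $y\to y'$ with $y\notin N_L$ and $y'\in N_L$, then $S$ is the second short
  column of a notch in $D_1$.
\end{lem}
\begin{proof}
  We work in $D_1$, and write $(S,y)$ for the cell in column $S$ and row $y$.
  By assumption there are $k$-chains
  \begin{align*}
    \alpha&=\bigl(\alpha_a,\dots,\alpha_1,(L,y'),\alpha^+\bigr),\\
    \beta&=\bigl(\beta_b,\dots,\beta_1,(S,y),(L,y'),\beta^+\bigr),
  \end{align*}
  where the $\alpha_i$, the $\beta_i$ and the members of the sequences
  $\alpha^+$ and $\beta^+$ are ones of $\phi$. Put $\beta_0=(S,y)$. Let $K$ and
  $H$ be the intervals of rows spanned by $\alpha$ and by $\beta$.

  Every column of $\beta$ contains $H$, so $H\subseteq S$. Since
  $y'\notin N_S$, we have $K\not\subseteq S$. Columns are comparable, so every
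  column of $\alpha$ contains $S$, and therefore contains $H\cup K$. Since
  $y\notin N_L$, replacing $(L,y')$ by $(L,y)$ in $\alpha$ does not give a
  $k$-chain. Hence $a\ge1$ and $\row(\alpha_1)\ge y$.

  Let $t$ be the largest integer with $1\le t\le\min(a,b+1)$ and
  $\row(\alpha_t)\ge\row(\beta_{t-1})$. The rows of
  $\alpha_t,\dots,\alpha_1$ lie in $H$. We claim that
  \begin{equation}\label{eq:splice}
    t\le b\quad\text{and}\quad\col(\alpha_t)\le\col(\beta_t).
  \end{equation}
  Otherwise the sequence
  $\bigl(\beta_b,\dots,\beta_t,\alpha_t,\dots,\alpha_1,(S,y'),\beta^+\bigr)$,
  whose first part is empty if $t=b+1$, increases strictly in both coordinates.
  It has $k$ members, its rows lie in $H$, and its columns contain $H$. This
  contradicts $y'\notin N_S$.

  By~\eqref{eq:splice} and the maximality of $t$, either $t=a$ or
  $\alpha_{t+1}$ is strictly below and strictly to the left of $\beta_t$. Thus
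  \[
    \bigl(\alpha_a,\dots,\alpha_{t+1},\beta_t,\dots,\beta_1,(L,y),\alpha^+\bigr)
  \]
  increases strictly in both coordinates. It has $k$ members and its rows lie in
  $H\cup K$. As $y\notin N_L$, it is not a chain. So the column $T$ of some
  $\beta_u$ with $1\le u\le t$ does not contain $K$. By~\eqref{eq:splice}, $T$
  lies to the right of $\alpha_t$, strictly so because the column of $\alpha_t$
  contains $K$.

  The longer of $S$ and $T$ misses an endpoint $c$ of $K$. Then both miss $c$,
  and $c\notin H$. The three rows $\row(\beta_1)$, $y$ and $y'$ belong to $S$,
  to $T$ and to all columns of $\alpha$. We restrict $D_1$ to these three rows
  and row $c$. If $c=\max K$, then $c$ is above $H$, so $\alpha^+$ is not empty.
  The column of $\alpha_t$, the columns $T$, $S$, $L$ and a column of $\alpha^+$
  then form an upper notch. If $c=\min K$, then $c$ is below $H$, so $a>t$. The
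  columns of $\alpha_a$ and $\alpha_t$ and the columns $T$, $S$, $L$ then form a
  lower notch.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
  An extension of $\phi$ is given by the sets $A\subseteq S$ and $B\subseteq L$
  of rows that carry a one in the columns $S$ and $L$. Call $(A,B)$
  \Dfn{admissible} if $A\cap N_S=B\cap N_L=\emptyset$. The extension has no
  $k$-chain in $D_1$ if and only if it is admissible and there is no $y\to y'$
  with $y\in A$ and $y'\in B$. It has no $k$-chain in $D_2$ if and only if it is
  admissible and there is no $y\to y'$ with $y\in B$ and $y'\in A$.

  Let $\Phi$ exchange the entries of the two columns in every row of
  $S\setminus N_L$. This is an involution on admissible pairs which preserves
  row sums.

  (1) Suppose that $(A,B)$ has no $k$-chain in $D_1$, but that
  $(A',B')=\Phi(A,B)$ has one in $D_2$. Then $y\to y'$ for some $y\in B'$ and
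  $y'\in A'$. Admissibility gives $y\notin N_L$, and Lemma~\ref{lem:link} gives
  $y'\notin N_L$. So both rows were exchanged, that is, $y\in A$ and $y'\in B$.
  This is a contradiction. Applying $\Phi$ for each $\phi$ therefore gives the
  required injection.

  (2) Rotation by $180^\circ$ preserves ne-chains and exchanges the two notches.
  Apply (1) to the rotated polyominoes.

  (3) Since $L$ and $S$ are adjacent, $S$ is the first short column of the
  notch. Let $T$ be the second short column, $U$ the column of the notch that
  follows $T$, and $V$ the long column other than $L$ and $U$. Let
  $y_1<y_2<y_3$ be the three full rows of the notch and $c$ its remaining row.
  Take $k=3$, and let $\phi$ have its ones at $(T,y_3)$, $(U,y_2)$ and $(V,c)$.

  The only two of these that lie in a common ne-chain are $(U,y_2)$ and $(V,c)$.
  As $c\notin S$, it follows that $N_S=\emptyset$. It also follows, for either
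  notch, that $y_1\in N_L$ and $y_2\notin N_L$. The entry $(T,y_3)$ shows that
  $y_1\to y_2$. Thus $(\{y_1,y_2\},\emptyset)$ has no $3$-chain in $D_2$,
  whereas its image $(\{y_1\},\{y_2\})$ under $\Phi$ has one in $D_1$. So the
  injection of (1) misses a filling with five ones.
\end{proof}

\section{Arbitrary Reorderings of the Columns of a Moon Polyomino}
The following theorem contains the equality of~\cite[Theorem~5.1]{Rubey} for
reordered columns, and its extension to almost-moon polyominoes
in~\cite[Corollary~2]{PY}. Indeed, both short columns of a notch have taller
columns on either side, so an almost-moon polyomino contains no notch.

\begin{thm}\label{thm:columns}
  Let $M$ be a moon polyomino and let $\sigma M$ be obtained by an arbitrary
  reordering $\sigma$ of its columns. Then
  \[
    f_k(M,\Mat r)\le f_k(\sigma M,\Mat r)\qquad\text{for all $k$ and $\Mat r$}.
  \]
  Moreover, the following are equivalent:
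  \begin{enumerate}
  \item equality holds for all $k$ and $\Mat r$;
  \item $M$ and $\sigma M$ have the same number of $0$-$1$-fillings with five
    ones and no $3$-chain;
  \item $\sigma M$ contains no notch.
  \end{enumerate}
\end{thm}
\begin{proof}
  We sort the columns of $\sigma M$ by repeatedly exchanging the leftmost pair of
  adjacent columns $L$, $S$ whose heights decrease. The process ends with the
  polyomino $M^*$ whose column heights increase weakly. This is a moon
  polyomino, and it does not depend on $\sigma$.

  Consider one step. In the notation of Section~\ref{sec:exchange}, it leads
  from $D_2$ to $D_1$. The heights of the columns to the left of position $p$
  increase weakly. The first short column of a notch has a taller column to its
  left, so it cannot be among them. Hence $S$ is not the second short column of
  a notch in $D_1$. This has two consequences. By
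  Proposition~\ref{prop:exchange}(1), the step does not increase any of the
  numbers $f_k$. Furthermore, no notch in $D_1$ has $S$ as a short and $L$ as a
  long column. Every notch in $D_1$ therefore yields a notch in $D_2$, so the
  step does not create a notch in a polyomino that had none.

  If $\sigma M$ contains no notch, then neither does any intermediate polyomino.
  By Proposition~\ref{prop:exchange}(2) every step then preserves all the $f_k$.
  This applies in particular to $M$ itself. We conclude that
  \[
    f_k(M,\Mat r)=f_k(M^*,\Mat r)\le f_k(\sigma M,\Mat r),
  \]
  and that (3) implies (1). Clearly (1) implies (2).

  Suppose finally that $\sigma M$ contains a notch. As $M^*$ does not, there is a
  step in which $D_2$ contains a notch and $D_1$ does not. This notch has $L$ as
  a long and $S$ as a short column, since otherwise it would yield a notch in
  $D_1$. By Proposition~\ref{prop:exchange}(3) the step strictly decreases the
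  number of fillings with five ones and no $3$-chain. No other step increases
  this number, so (2) fails.
\end{proof}

\begin{rmk}
  A polyomino without a notch can have arbitrarily many columns with taller
  columns on both sides. An example is the bottom-justified polyomino with
  column heights $4,3,4,6,5,6,\dots,2m,2m-1,2m$.
\end{rmk}

\section{Jeu de Taquin for Increasing Tableaux}
We now prepare the proof of Theorem~\ref{thm:joint}. The underlying theory is
due to Hugh Thomas and Alexander Yong~\cite{TY} and to Anders Buch and Matthew
Samuel~\cite{BuS}. It was applied to fillings in~\cite{GP,BlS}.

\subsection{$K$-Knuth Equivalence and Infusion}
\Dfn{$K$-Knuth equivalence} is the congruence $\equiv$ on words generated by
\[
  xzy\equiv zxy,\quad yxz\equiv yzx\quad(x<y<z),\qquad
  xx\equiv x,\qquad xyx\equiv yxy.
\]
In statements involving $\equiv$, a tableau stands for its reading word. For a
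word $w$ with letters in $[m]=\{1,\dots,m\}$, let $w^\sharp$ be obtained by
reversing $w$ and replacing each letter $x$ by $m+1-x$. For a tableau $T$, let
$T^\sharp$ be obtained by rotating $T$ by $180^\circ$ and making the same
replacement. The two operations are compatible with taking reading words.

The following well-known facts can be checked on the defining relations.
Suppose that $v\equiv w$. Then $v^\sharp\equiv w^\sharp$, and the restrictions
of $v$ and $w$ to any interval of letters are equivalent. Moreover, the longest
strictly increasing subsequences of $v$ and $w$ have equal length, and so do the
longest strictly decreasing subsequences. For a straight increasing tableau,
these two lengths are the number of columns and the number of rows.

We use the next result as a black box. The involution is that
of~\cite[Theorem~3.1]{TY}. It moves both tableaux by $K$-theoretic slides, and
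these preserve $K$-Knuth classes by~\cite[Theorem~6.2]{BuS}.

\begin{thm}\label{thm:infusion}
  Fix partitions $\kappa\subseteq\nu$. There is an explicit involution
  $(T,U)\mapsto(U',T')$, called \Dfn{infusion}, on the set of pairs of
  increasing tableaux of shapes $\lambda/\kappa$ and $\nu/\lambda$, where
  $\lambda$ is arbitrary with $\kappa\subseteq\lambda\subseteq\nu$. It satisfies
  $U'\equiv U$ and $T'\equiv T$.
\end{thm}

The following lemma is also known~\cite{TY,BuS}.
\begin{lem}\label{lem:urt}
  The only straight increasing tableau equivalent to $W_\lambda$ is $W_\lambda$.
\end{lem}
\begin{proof}
  Let $P\equiv W_\lambda$ be straight. Restricting to $[\lambda_1]$ shows that
  the entries at most $\lambda_1$ form the single row $1,\dots,\lambda_1$. As $P$
  has $\lambda_1$ columns, this is its whole bottom row. Now restrict to the
  larger letters and use induction.
\end{proof}

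\subsection{Rectification}
Let $\Set C(\theta,\mu)$ be the set of increasing tableaux of shape $\theta$
that are equivalent to $W_\mu$. The next argument is the one behind the
Littlewood--Richardson rules of~\cite{TY,BuS}. Bloom and
Saracino~\cite{BlS} likewise use infusion to attach a pair of increasing tableaux
to a word.

\begin{prop}\label{prop:rect}
  For every skew shape $\theta=\nu/\kappa$ and every interval $X$ there is an
  explicit bijection
  \[
    \Inc(\theta,X)\longrightarrow
    \bigsqcup_\mu\Inc(\mu,X)\times\Set C(\theta,\mu),\qquad T\mapsto(P,Q),
  \]
  such that $P\equiv T$. We call it \Dfn{rectification}.
\end{prop}
\begin{proof}
  Infusion sends $(W_\kappa,T)$ to a pair $(P,W')$, where $P\equiv T$ is straight
  of some shape $\mu\subseteq\nu$ and $W'\in\Set C(\nu/\mu,\kappa)$. Conversely,
  infusion sends any such pair to a pair whose first member is straight and
  equivalent to $W_\kappa$, and hence equal to $W_\kappa$ by
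  Lemma~\ref{lem:urt}. Equivalent words have the same set of letters. So we have
  a bijection from $\Inc(\theta,X)$ onto the disjoint union of the sets
  $\Inc(\mu,X)\times\Set C(\nu/\mu,\kappa)$.

  By Lemma~\ref{lem:urt} again, $T\equiv W_\mu$ if and only if $P=W_\mu$. So
  $\Set C(\theta,\mu)$ is empty unless $\mu\subseteq\nu$, and in that case the
  same construction gives a bijection between $\Set C(\theta,\mu)$ and
  $\Set C(\nu/\mu,\kappa)$. Let $Q$ be the tableau that corresponds to $W'$.
\end{proof}

The construction in the next lemma imitates the reversal of semi-standard
tableaux in~\cite{BSS}. It is a bijective form of the commutativity that
underlies the noncommutative Schur functions of Sergey Fomin and Curtis
Greene~\cite{FG}.

\begin{lem}\label{lem:commute}
  There is an explicit bijection from $\Inc(\lambda*\mu,[m])$ to
  $\Inc(\mu*\lambda,[m])$ that preserves $K$-Knuth classes.
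\end{lem}
\begin{proof}
  We first construct, for every partition $\nu$, a permutation $\epsilon$ of
  $\Inc(\nu,[m])$ with $\epsilon P\equiv P^\sharp$. Let $\nu^\circ$ be the shape
  $\nu$ rotated by $180^\circ$. By Proposition~\ref{prop:rect},
  \[
    |\Inc(\nu,[m])|=|\Inc(\nu^\circ,[m])|
    =\sum_\rho|\Inc(\rho,[m])|\,|\Set C(\nu^\circ,\rho)|
  \]
  for all $m$. The skew Schur function of $\nu^\circ$ is $s_\nu$. By the
  classical \emph{jeu de taquin} rule~\cite[Appendix~1]{EC2}, some standard
  tableau of shape $\nu^\circ$ is therefore Knuth equivalent to $W_\nu$. So
  $\Set C(\nu^\circ,\nu)$ is not empty. Each set $\Inc(\rho,[m])$ is non-empty
  for large $m$. It follows that $\Set C(\nu^\circ,\nu)$ has one element and
  that all other sets $\Set C(\nu^\circ,\rho)$ are empty. We may thus take
  $\epsilon P$ to be the straight tableau obtained by rectifying $P^\sharp$.

  Now let $P_1*P_2$ have shape $\lambda*\mu$ and rectification $(P,Q)$. Let
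  $P_1'*P_2'$ be the tableau of the same shape with rectification
  $(\epsilon P,Q)$. We map $P_1*P_2$ to $\epsilon P_2'*\epsilon P_1'$. Each step
  is a bijection, and
  \[
    \epsilon P_2'*\epsilon P_1'\equiv(P_1'*P_2')^\sharp
    \equiv(\epsilon P)^\sharp\equiv P\equiv P_1*P_2.\qedhere
  \]
\end{proof}

\subsection{Merging and Splitting}
Put $\Set A(\lambda^1,\dots,\lambda^s;\nu)=\Set
C(\lambda^1*\dots*\lambda^s,\nu)$. Let $\Set B(\nu;\mu^1,\dots,\mu^t)$ be the set
of sequences $(Q_1,\dots,Q_t)$ with $Q_j\in\Set C(\nu^j/\nu^{j-1},\mu^j)$ for
some partitions $\emptyset=\nu^0\subseteq\dots\subseteq\nu^t=\nu$.

\begin{prop}\label{prop:merge}
  Let an interval $X$ be cut into intervals $X_1,\dots,X_t$, listed from left to
  right.
  \begin{enumerate}
  \item There is an explicit bijection
    \[
      \prod_{i}\Inc(\lambda^i,X)\longrightarrow
      \bigsqcup_\nu\Inc(\nu,X)\times\Set A(\lambda^1,\dots,\lambda^s;\nu)
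    \]
    which sends $(P_1,\dots,P_s)$ to a pair whose first member is equivalent to
    $P_1*\dots*P_s$.
  \item There is an explicit bijection
    \[
      \Inc(\nu,X)\longrightarrow\bigsqcup_{\mu^1,\dots,\mu^t}
      \Bigl(\prod_j\Inc(\mu^j,X_j)\Bigr)\times\Set B(\nu;\mu^1,\dots,\mu^t)
    \]
    under which the $j$th tableau assigned to $P$ is equivalent to the
    restriction of $P$ to $X_j$.
  \item Permuting the $\lambda^i$ or the $\mu^j$ changes the sets $\Set A$ and
    $\Set B$ only by an explicit bijection.
  \end{enumerate}
\end{prop}
\begin{proof}
  For (1), rectify $P_1*\dots*P_s$. For (2), note that the entries of $P$ in
  $X_j$ form a tableau of some skew shape $\nu^j/\nu^{j-1}$, and that these
  tableaux are independent of each other once the $\nu^j$ are fixed. Rectify each
  of them. For (3) it suffices to exchange two neighbours. In $\Set A$, apply
  Lemma~\ref{lem:commute} with $m=|\nu|$ to the two factors concerned. In
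  $\Set B$, apply infusion to $(Q_j,Q_{j+1})$.
\end{proof}

\section{Increasing and Decreasing Chains in Polyominoes without Dents}
A \Dfn{maximal rectangle} of a polyomino is a non-empty subset of the form
$R=X(R)\times Y(R)$ that is maximal under inclusion. Reordering rows and columns
maps maximal rectangles to maximal rectangles, and we identify them accordingly.
In a convex polyomino $X(R)$ is an intersection of rows and $Y(R)$ is an
intersection of columns, so both are intervals. Every chain lies in a maximal
rectangle.

If each row has at most one non-zero entry, an Se-chain is just an se-chain. For
moon polyominoes, this case of the following theorem gives the results
of~\cite{GP,BlS}, with rows and columns interchanged.

\begin{thm}\label{thm:joint}
  Let $M$ be a convex polyomino that contains no dent, and let $M'$ be a convex
  polyomino obtained from $M$ by reordering rows and columns. Then there is an
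  explicit bijection between the $0$-$1$-fillings of $M$ and those of $M'$ which
  preserves
  \begin{itemize}
  \item the sum of every row,
  \item the set of columns that contain a one, and
  \item in every maximal rectangle, both the length of the longest ne-chain and
    the length of the longest Se-chain.
  \end{itemize}
  Conversely, if a convex polyomino contains a dent, then there is no such
  bijection between it and its mirror image.
\end{thm}

We will encode fillings by partitions attached to the maximal rectangles,
together with labels from the sets $\Set A$ and $\Set B$. This is in the spirit
of the encodings for Ferrers diagrams by Christian Krattenthaler~\cite{Kra} and
by William Chen, Peter Guo and Sabrina Pang~\cite{CGP}.

\begin{dfn}
  For maximal rectangles, write $R\le R'$ if $Y(R)\subseteq Y(R')$, or
  equivalently if $X(R)\supseteq X(R')$. There are three kinds of \Dfn{pieces}.
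  \begin{itemize}
  \item If $R'$ covers $R$ in this order, then $R\cap R'=X(R')\times Y(R)$ is an
    \Dfn{outgoing} piece of $R$ and an \Dfn{incoming} piece of $R'$.
  \item Each row is an incoming piece of the maximal rectangle $R$ for which
    $X(R)$ is that row.
  \item Each column is an outgoing piece of the maximal rectangle $R$ for which
    $Y(R)$ is that column.
  \end{itemize}
  Pieces of different kinds are regarded as distinct, even if they consist of
  the same cells.
\end{dfn}

\begin{lem}\label{lem:pieces}
  Let $R$ be a maximal rectangle of $M$ or of $M'$, with $M$ and $M'$ as in
  Theorem~\ref{thm:joint}. The incoming pieces of $R$ partition $R$ into
  horizontal strips, and the outgoing pieces partition $R$ into vertical strips.
\end{lem}
\begin{proof}
  We first show that maximal rectangles $X\times Y$ and $X'\times Y'$ of $M$ with
  a common cell $(x_0,y_0)$ are comparable. If not, choose
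  $y\in Y\setminus Y'$ and $y'\in Y'\setminus Y$. By maximality there are
  $x'\in X'$ with $(x',y)\notin M$ and $x\in X$ with $(x,y')\notin M$. Then
  $x\notin X'$ and $x'\notin X$. Since we are dealing with intervals, $x_0$ lies
  strictly between $x$ and $x'$, and $y_0$ lies strictly between $y$ and $y'$.
  These three columns and three rows form a dent, a contradiction. The property
  just proved is invariant under reordering, so it holds in $M'$ too.

  Thus the maximal rectangles that contain a given cell of $R$ are totally
  ordered. The row of the cell is an incoming piece of the least of them. If the
  least one is $R$, then this row is the only incoming piece of $R$ containing
  the cell. Otherwise the only such piece is the intersection of $R$ with its
  predecessor in the total order. So the incoming pieces partition $R$. Each is
  of the form $X(R)\times Y$, where $Y$ is an interval by convexity. The argument
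  for outgoing pieces is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
  Let a $0$-$1$-filling of $M$ be given. For a piece or a maximal rectangle
  $Z=X(Z)\times Y(Z)$, let $w(Z)$ be the word of the $x$-coordinates of the ones
  in $Z$. Here we read the rows from bottom to top, and each row from right to
  left. Strictly increasing subsequences of $w(Z)$ are precisely the ne-chains in
  $Z$. Strictly decreasing subsequences are precisely the Se-chains in $Z$, read
  backwards.

  We attach to each $Z$ a straight increasing tableau $P_Z\equiv w(Z)$ with
  entries in $X(Z)$, and denote its shape by $\lambda_Z$. If $Z$ is a row, let
  $P_Z$ be the one-column tableau with reading word $w(Z)$. We then process the
  maximal rectangles in an order compatible with $\le$. When we reach $R$, its
  incoming pieces $p_1,\dots,p_s$, listed from bottom to top, already have their
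  tableaux. By Lemma~\ref{lem:pieces} we have $w(R)=w(p_1)\cdots w(p_s)$.
  Proposition~\ref{prop:merge}(1) therefore turns $P_{p_1},\dots,P_{p_s}$ into a
  tableau $P_R\equiv w(R)$ and a label
  \[
    A_R\in\Set A(\lambda_{p_1},\dots,\lambda_{p_s};\lambda_R).
  \]
  Let $q_1,\dots,q_t$ be the outgoing pieces of $R$, from left to right. The word
  $w(q_j)$ is the restriction of $w(R)$ to the interval $X(q_j)$. So
  Proposition~\ref{prop:merge}(2) turns $P_R$ into tableaux
  $P_{q_j}\equiv w(q_j)$ and a label
  \[
    B_R\in\Set B(\lambda_R;\lambda_{q_1},\dots,\lambda_{q_t}).
  \]
  We now discard the tableaux $P_{p_i}$ and $P_R$, but keep all shapes and both
  labels.

  At any stage, the data consist of the shapes and labels recorded so far and of
  one tableau for each piece that has been produced but not yet used. This
  tableau has the recorded shape, and its entries lie in the interval belonging
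  to the piece. Initially, the possible data correspond bijectively to the
  fillings. By Proposition~\ref{prop:merge}, each step maps the set of all data
  of one stage bijectively onto the set of all data of the next. At the end only
  the columns carry tableaux. For a column $Z$ the interval $X(Z)$ has one
  element, so $\lambda_Z$ is $\emptyset$ or $(1)$, and it determines $P_Z$.

  Hence the $0$-$1$-fillings of $M$ are in bijection with the \Dfn{diagrams} of
  $M$, which consist of
  \begin{itemize}
  \item a partition $\lambda_Z$ for each piece and each maximal rectangle $Z$,
    which is of the form $(1^r)$ with $r\ge0$ if $Z$ is a row, and is $\emptyset$
    or $(1)$ if $Z$ is a column, and
  \item labels $A_R$ and $B_R$ as above for each maximal rectangle $R$.
  \end{itemize}
  The partitions determine all the statistics in the theorem. Those of the rows
  give the row sums, and those of the columns tell which columns contain a one.
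  As $P_R\equiv w(R)$, the longest ne-chain and the longest Se-chain in $R$ have
  as their lengths the number of columns and the number of rows of $\lambda_R$.

  The same holds for $M'$. The reordering identifies the pieces of $M$ with those
  of $M'$. It changes only the order in which the incoming and the outgoing
  pieces of each maximal rectangle are listed. So
  Proposition~\ref{prop:merge}(3) gives a bijection between the diagrams of $M$
  and those of $M'$ that keeps all the partitions. This proves the first
  statement.

  For the converse, consider the fillings with exactly one $1$ in each row and
  each column of a given dent, and no other ones. There are three of them. In a
  rising dent two of the three have no $2$-chain, whereas in a falling dent only
  one has none. Taking the mirror image exchanges the two dents.
\end{proof}

We end this section by determining which other pairs of chains behave in the
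same way. Call a pair, consisting of a kind of increasing and a kind of
decreasing chain, \Dfn{invariant} if the joint distribution of the two maximal
lengths over the $0$-$1$-fillings of a moon polyomino with $n$ ones depends only
on $n$ and the content.

\begin{cor}
  Of the sixteen pairs in
  $\{\mathrm{ne},\mathrm{nE},\mathrm{Ne},\mathrm{NE}\}\times
  \{\mathrm{se},\mathrm{sE},\mathrm{Se},\mathrm{SE}\}$, exactly the following six
  are invariant:
  \[
    (\mathrm{ne},\mathrm{Se}),\quad(\mathrm{ne},\mathrm{sE}),\quad
    (\mathrm{Ne},\mathrm{se}),\quad(\mathrm{nE},\mathrm{se}),\quad
    (\mathrm{nE},\mathrm{Se}),\quad(\mathrm{Ne},\mathrm{sE}).
  \]
\end{cor}
\begin{proof}
  Theorem~\ref{thm:joint} gives the first pair. The next three follow by
  reflecting in a vertical line and in the line $x=y$. The invariance of the last
  two is part of~\cite[Theorem~5.3]{Rubey}.

  The distribution of the longest NE-chain alone is not invariant, by an example
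  at the end of~\cite[Section~5]{Rubey}. By reflection, neither is that of the
  longest SE-chain. This excludes seven pairs. The pair (ne,\,se) is excluded by
  de Mier's Ferrers diagram on which its distribution is not
  symmetric~\cite{deMier}.

  If (Ne,\,Se) were invariant, then taking mirror images would show that its
  distribution is symmetric. Consider fillings with five ones of the Ferrers
  diagram with rows of lengths $4,4,3$. An Ne- or Se-chain of length four lies in
  the two bottom rows. If the other statistic equals two, then no row has more
  than two ones. So the value $(4,2)$ forces ones at $(1,1)$, $(2,1)$, $(3,2)$,
  $(4,2)$, and all three cells of the top row are possible for the fifth. The
  value $(2,4)$ forces ones at $(1,2)$, $(2,2)$, $(3,1)$, $(4,1)$, and only
  $(1,3)$ and $(2,3)$ are possible for the fifth. Hence (Ne,\,Se) is not
  invariant. Reflecting in the line $x=y$, neither is (nE,\,sE).
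\end{proof}

\section{Convex Polyominoes and the Skew Shape Conjecture}
If we are interested in ne-chains only, falling dents do no harm.

\begin{thm}\label{thm:convex}
  Let $M$ be a convex polyomino that contains no rising dent, and let $M'$ be
  obtained from $M$ by an arbitrary reordering of rows and columns. Then
  \[
    a_k(M,\Mat r,\Mat c)\le a_k(M',\Mat r,\Mat c)
    \qquad\text{for all $k$, $\Mat r$ and $\Mat c$}.
  \]
  If $M'$ is convex, the following are equivalent:
  \begin{enumerate}
  \item equality holds for all $k$, $\Mat r$ and $\Mat c$;
  \item $f_k(M,\Mat r)=f_k(M',\Mat r)$ for all $k$ and $\Mat r$;
  \item $M'$ contains no rising dent.
  \end{enumerate}
\end{thm}

We use Hilbert functions of determinantal ideals to count fillings. This
approach goes back to Jakob Jonsson and Volkmar Welker~\cite{JW}. Anton
Khoroshkin~\cite{Kho} recently used ladder determinantal ideals in this way for
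pattern avoidance in Ferrers diagrams.

\subsection{Minors and Chains}
For a polyomino $D$, let $\mathbb Q[D]$ be the polynomial ring with one variable
for each cell. Its monomials are the arbitrary fillings of $D$, and we grade it
by row and column sums. Let $I_k(D)$ be the ideal generated by the $k\times k$
minors all of whose cells lie in $D$. Let $h_k(D,\Mat r,\Mat c)$ be the dimension
of $\mathbb Q[D]/I_k(D)$ in degree $(\Mat r,\Mat c)$. A reordering permutes the
minors up to sign, so \emph{$h_k$ is invariant under all reorderings of rows and
columns}.

We order monomials lexicographically, where the variable of $(x,y)$ is larger
than that of $(x',y')$ if $x<x'$, or if $x=x'$ and $y<y'$. The leading monomials
of the minors are then exactly the $k$-chains. Therefore
\begin{equation}\label{eq:bound}
  h_k(D,\Mat r,\Mat c)\le a_k(D,\Mat r,\Mat c).
\end{equation}
We call $D$ \Dfn{tight} if equality holds for all $k$, $\Mat r$ and $\Mat c$.
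Equivalently, for every $k$ the minors form a Gr\"obner basis of $I_k(D)$. It is
classical that rectangles are tight~\cite{Nar,Stu}.

Call $D$ \Dfn{closed} if, whenever it contains $(x,y)$ and $(x',y')$ with $x<x'$
and $y<y'$, it also contains $(x,y')$ and $(x',y)$. The argument for closed
polyominoes below is the usual one for ladders~\cite{Nar}.

\begin{lem}\label{lem:tight}
  Closed polyominoes and moon polyominoes are tight.
\end{lem}
\begin{proof}
  Let $D$ be closed, and let $g$ be a non-zero element of $I_k(D)$. Then $g$ lies
  in $I_k(R)$ for a rectangle $R\supseteq D$. So its leading monomial is
  divisible by a $k$-chain of $R$. The cells of this chain belong to $D$. Since
  $D$ is closed, it is a $k$-chain of $D$.

  A moon polyomino $M$ is a reordering of a Ferrers diagram $F$, which is closed.
  By Theorem~\ref{thm:joint} and~\eqref{eq:support},
  \[
    \sum_{\Mat c}a_k(M,\Mat r,\Mat c)=\sum_{\Mat c}a_k(F,\Mat r,\Mat c)
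    =\sum_{\Mat c}h_k(F,\Mat r,\Mat c)=\sum_{\Mat c}h_k(M,\Mat r,\Mat c).
  \]
  Together with~\eqref{eq:bound}, this shows that $M$ is tight.
\end{proof}

For minors of size two, a criterion of the following kind is due to Ayesha Asloob
Qureshi~\cite{Qur}.

\begin{prop}\label{prop:tight}
  A convex polyomino $M$ is tight if and only if it contains no rising dent.
\end{prop}
\begin{proof}
  Suppose that $M$ contains a rising dent. Take the degree in which the three
  rows and three columns of the dent have sum one, and all others have sum zero.
  There are three monomials of this degree, and $a_2=2$. The two $2\times2$ minors
  of the dent give two independent relations between them, so $h_2=1$.

  Suppose now that $M$ contains no rising dent. We apply Buchberger's criterion.
  Take two $k\times k$ minors of $M$. By convexity, the rectangles $R=X\times Y$
  and $R'=X'\times Y'$ that they span lie in $M$. If $R$ and $R'$ are disjoint,
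  the leading monomials are coprime. Otherwise it suffices to find a tight
  polyomino $E$ with $R\cup R'\subseteq E\subseteq M$, because the $S$-polynomial
  then reduces to zero by minors of $E$.

  If $X$ and $X'$ are comparable, or if $Y$ and $Y'$ are, then $R\cup R'$ is a
  moon polyomino and we are done. So we may assume that
  $\min X<\min X'\le\max X<\max X'$. Two cases remain.

  Suppose that $\min Y'<\min Y\le\max Y'<\max Y$. We claim that $R\cup R'$ is
  closed. Let $(x,y)$ and $(x',y')$ be cells of it with $x<x'$ and $y<y'$. If the
  first is in $R$ and the second in $R'$, then $y,y'\in Y\cap Y'$. If the first is
  in $R'$ and the second in $R$, then $x,x'\in X\cap X'$. In both cases, and also
  if the two cells lie in the same rectangle, $(x,y')$ and $(x',y)$ belong to
  $R\cup R'$.

  Suppose finally that $\min Y<\min Y'\le\max Y<\max Y'$. Choose
  $(x_0,y_0)\in R\cap R'$. The columns $\min X$, $x_0$, $\max X'$ and the rows
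  $\min Y$, $y_0$, $\max Y'$ do not form a rising dent. So $M$ contains
  $(\min X,\max Y')$ or $(\max X',\min Y)$. In the first case $M$ contains the four
  corners of $X\times(Y\cup Y')$, and hence this whole rectangle. Its union with
  $R'$ is a moon polyomino, which we take for $E$. In the second case we take the
  union of $X'\times(Y\cup Y')$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
  By Proposition~\ref{prop:tight} and~\eqref{eq:bound},
  \[
    a_k(M,\Mat r,\Mat c)=h_k(M,\Mat r,\Mat c)=h_k(M',\Mat r,\Mat c)
    \le a_k(M',\Mat r,\Mat c).
  \]
  Thus (1) says that $M'$ is tight, which for convex $M'$ is equivalent to (3).
  By~\eqref{eq:support}, statement (2) says that the two sides of the inequality
  have the same sum over $\Mat c$. This is equivalent to (1).
\end{proof}

\subsection{Skew Shapes}
In~\cite{JK} a \Dfn{skew shape} is the difference of two top-left justified
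diagrams with the same top-left corner. Jel\'inek and Karpilovskij conjectured
the following inequality for fillings in which all row and column sums equal
one~\cite[Conjecture~1.1]{JK}. They proved that equality holds for these fillings
when there is no dent.

\begin{cor}
  For every skew shape, every $k$, and any prescribed row and column sums, the
  number of arbitrary fillings with no se-chain of length $k$ is at most the
  number of arbitrary fillings with no ne-chain of length $k$. Equality holds for
  all $k$ and all row and column sums if and only if the shape contains no rising
  dent.
\end{cor}
\begin{proof}
  Let $M'$ be the skew shape and $M$ its mirror image in a vertical line. Both are
  convex. Moreover $M$ is closed, so it contains no rising dent. The se-chains of
  $M'$ are the ne-chains of $M$. Now apply Theorem~\ref{thm:convex}.
\end{proof}

\begin{rmk}
  Two questions remain open. We do not know whether the inequality of
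  Theorem~\ref{thm:convex} also holds for the numbers $f_k$, as it does in the
  situation of Theorem~\ref{thm:columns}. Nor do we have a description of all
  tight polyominoes. We have found it for convex polyominoes, and, by
  Theorem~\ref{thm:columns} together with~\eqref{eq:support} and
  Lemma~\ref{lem:tight}, for column reorderings of moon polyominoes.
\end{rmk}

\end{document}
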